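\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{SW}^{\max}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The Price of Competitive Information Disclosure Is Exactly 2\\ with Four or More Selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal selects $k$ of $N$ agents with independent qualities, and each agent commits to a scheme for disclosing information about her own quality. Banerjee, Munagala, Shen, and Wang showed that the price of anarchy of this game is at most $11+5\sqrt5\approx22.18$, for arbitrary priors and monotone utilities. In the same model, we prove that it is exactly $\min\{2,N/k\}$ for all $N\ge k\ge4$. Thus every equilibrium achieves at least half of the full-information welfare. Some restriction on $k$ is necessary: for $k=2$, the price of anarchy lies between $2.017$ and $2.16$. For $k=3$, we show that it lies between $2$ and $2.08$.
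\end{abstract}

\section{Introduction}

A committee that fills several positions usually sees only the evidence that the candidates choose to produce. Each candidate designs this evidence to get herself selected, and the committee must rely on competition to make it informative. The next example shows that competition can leave half of the attainable welfare unused, however many positions there are.

\begin{example}\label{eg:intro}
There are $k$ positions and $2k$ agents. Half of the agents are risky: each has quality $1$ with a small probability $\zeta$, and quality $0$ otherwise. The others are safe, with a known quality just below $\zeta$. If the risky agents disclose nothing, they are all selected, so none of them wants to deviate. The welfare is $k\zeta$. A fully informed principal would take a risky agent when her quality is $1$ and fill the remaining positions with safe agents. He would obtain almost $2k\zeta$.
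\end{example}

\paragraph{The cost of voluntary disclosure.}
Banerjee, Munagala, Shen, and Wang~\cite{BMSW} study this loss in a competitive version of Bayesian persuasion~\cite{KG}. They define the price of anarchy (PoA) as the ratio between the principal's full-information welfare and his welfare in the worst equilibrium. Their main theorem bounds the PoA by $11+5\sqrt5$ for every $k$. For $k=1$, they also give a lower bound of $2$, and an upper bound of $4$ when priors are identical and utilities are constant. They ask for a better constant. Can an equilibrium be any worse than the one in Example~\ref{eg:intro}?

\subsection{Summary of Results}

Our main result (Theorem~\ref{thm:main}) is that it cannot, once $k\ge4$. Writing $\PoA(N,k)$ for the worst case over instances with $N$ agents and $k$ selections, we prove
\[
\PoA(N,k)=\min\{2,\,N/k\}\qquad\text{for all }N\ge k\ge4 .
\]
A shorter argument (Theorem~\ref{thm:warm}) covers the remaining values of $k$. It gives upper bounds of $1+\sqrt2$, $2.16$, and $2.08$ for $k=1$, $2$, and $3$, respectively.

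\paragraph{Remarks.}
First, the factor $2$ fails for $k=2$, where we construct an equilibrium whose ratio approaches $236/117>2.017$ (Theorem~\ref{thm:two}). We have not been able to decide whether it holds for $k=3$. Second, we add no assumption to those of~\cite{BMSW}: the priors may differ and may have atoms, and the utilities may be heterogeneous. Third, as in that paper, the upper bounds apply to every equilibrium but do not assert that one exists.

\paragraph{Techniques.}
The proof in~\cite{BMSW} finds one agent who could gain by pooling her high values into a new signal. We apply a deviation of this kind inside every signal of every agent. After reducing to two-point posteriors, this gives a constraint in which the utilities no longer appear. The constraint says that if a signal hides a high value, then its sender's selection probability rises only slowly with her posterior mean. Her competitors must therefore often have higher posterior means, which benefits the principal.

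To obtain exactly $2$, this benefit has to be measured even when the sender almost never loses, as in Example~\ref{eg:intro}. We compare it with the expected number of rejected agents ranked above the signal. Both are controlled by the sender's losing probability, through inequalities for sums of independent Bernoulli variables. What remains is a short list of one-variable Poisson estimates. A classical ordering of gamma distributions reduces these to the case $k=4$.

\subsection{Related Work}

\paragraph{Competitive Bayesian persuasion.}
The game goes back to Boleslavsky and Cotton~\cite{BC}. For constant utilities, Au and Kawai~\cite{AK} study equilibria with identical priors, and Du et al.~\cite{Du} with different priors. Our signal-level constraint is related to the concavification argument of~\cite{KG} and to the linear structure of equilibrium payoffs in~\cite{AK}. The closest work is~\cite{BMSW}, whose bound is the best published one that we know for the general model.

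\paragraph{Prophet inequalities and Poisson comparisons.}
We bound the first best by a threshold plus the expected excesses over it, a standard step in prophet inequalities~\cite{SC}. Tang et al.~\cite{Tang} use a similar bound for strategic senders who face a fixed threshold. The decomposition into two-point distributions is classical (see~\cite{Pinelis}), and so is the use of relative log-concavity to compare distributions (see~\cite{Yu}).

\section{Preliminaries}

\subsection{The Game and the Price of Anarchy}

There are $N\ge k$ agents with independent values $v_i\in[0,1]$, drawn from commonly known priors. Each agent commits to a signaling scheme, that is, a probability kernel from her value to a signal space of her choice. Let $X_i$ be the posterior mean of $v_i$ given her signal. The principal selects the $k$ agents with the largest $X_i$, breaking ties uniformly at random. Agent $i$ receives $u_i(v_i)$ if selected and $0$ otherwise. The function $u_i$ is nonnegative and nondecreasing, and $u_i(v)>0$ for $v>0$. A profile of schemes is a \emph{Nash equilibrium} if no agent can raise her expected utility by changing her scheme.

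The welfare $\SW$ is the expected sum of the $k$ largest $X_i$. The first best $\OPT$ is the expected sum of the $k$ largest $v_i$. We let $\PoA(N,k)$ be the supremum of $\OPT/\SW$ over all instances with $\OPT>0$ and all their equilibria.

\subsection{Poisson Comparisons}

Let $Q=Q_k$ be the quantile function of the gamma distribution with shape $k$ and scale $1$. A Poisson variable $Z$ with mean $\lambda=Q(\delta)$ then has $\Pr[Z\ge k]=\delta$. Define
\begin{align*}
\Lambda(\delta)&=\E(Z-k)^+=\int_0^\delta\pi\dd Q(\pi), &
k f(1-\delta)&=\E(k-Z)^+=\int_\delta^1(1-\pi)\dd Q(\pi).
\end{align*}
We write $f_k$ for $f$ when $k$ varies. The derivative $\Lambda'(\delta)=\Pr[Z\ge k]/\Pr[Z=k-1]$ is a power series in $\lambda$, and $kf'(1-\delta)=\Pr[Z<k]/\Pr[Z=k-1]$ is a polynomial in $1/\lambda$. Both have nonnegative coefficients. Hence $\Lambda$ is increasing and convex, and $f$ is a convex distribution function on $[0,1]$. We also set $\varphi(j)=j-2(j-k)^+$.

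\begin{lemma}\label{lem:bern}
Let $R$ be a finite sum of independent Bernoulli variables, and let $\delta=\Pr[R\ge k]$.
\begin{enumerate}
\item[(a)] $\E(R-k)^+\le\Lambda(\delta)$ and $\E(k-R)^+\le kf(1-\delta)$. If $\delta<1$, then $\E\varphi(R)\ge Q(\delta)-2\Lambda(\delta)$.
\item[(b)] If $\delta>0$ and $R'$ is obtained by lowering the Bernoulli parameters, then $\E\varphi(R')\ge\frac{\Pr[R'\ge k]}{\delta}\,\E\varphi(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\E\varphi(R)=\sum_{j=1}^k\Pr[R\ge j]-\sum_{j>k}\Pr[R\ge j]$.

For (a), we may assume $0<\delta<1$. By Newton's inequalities (see~\cite{Pitman}), the sequence $j!\Pr[R=j]$ is log-concave with no internal zeros. So the integers $j\ge0$ with $\Pr[R=j]\ge\Pr[Z=j]$ form an interval. The difference $\Pr[R\ge j]-\Pr[Z\ge j]$ therefore starts at $0$, increases strictly, then decreases weakly, and then increases strictly toward $0$ (the first phase may be empty). It vanishes at $j=k$, so it is nonnegative for $j\le k$ and nonpositive for $j\ge k$. Summing gives (a).

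For (b), suppose that one parameter drops from $p$ to $p'$, and let $R_0$ be the sum of the other variables. Whenever $\Pr[R\ge j]>0$,
\[
\frac{\Pr[R'\ge j]}{\Pr[R\ge j]}=\frac{z_j+p'}{z_j+p},\qquad z_j=\frac{\Pr[R_0\ge j]}{\Pr[R_0=j-1]},
\]
where the ratio is $1$ if $z_j=\infty$. By log-concavity $z_j$ is nonincreasing in $j$, and hence so is the ratio. Multiplying such ratios gives the same conclusion when several parameters drop. Comparing each $j$ with $k$ proves (b).
\end{proof}

\section{Lower Bounds on the Price of Anarchy}

\begin{theorem}\label{thm:lb}
For all $N\ge k\ge1$, we have $\min\{2,N/k\}\le\PoA(N,k)\le N/k$.
\end{theorem}

\begin{proof}
The upper bound follows from $\OPT\le\sum_i\E v_i=\sum_i\E X_i\le(N/k)\SW$.

For the lower bound, take constant utilities. Give $k$ agents Bernoulli$(\zeta)$ values, and give the others the deterministic value $(1-\zeta)\zeta$. Disclosing nothing is an equilibrium, since the first $k$ agents are always selected and the others cannot change their posterior means. We have $\SW=k\zeta$ and $\OPT\ge k\zeta+(1-\zeta)^{k+1}\min\{k,N-k\}\zeta$. Now let $\zeta\to0$.
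\end{proof}

\begin{theorem}\label{thm:two}
$\PoA(5,2)\ge236/117$.
\end{theorem}

\begin{proof}
Fix a small $\zeta>0$. Agents $1,2,3$ have Bernoulli values with means $7\zeta/8$, $15\zeta/16$, and $\zeta/8$. Agents $4$ and $5$ have values uniform on $[(1-\zeta)7\zeta/8,\,7\zeta/8]$. Agent $3$ has utility $u_3(v)=v$, and the others have constant utility $1$.

An agent with a Bernoulli prior can induce any distribution of posterior means on $[0,1]$ with the correct mean. Let $X_1=7\zeta/8$, let $X_2$ be uniform on $[7\zeta/8,\zeta]$, and let $X_3$ equal $\zeta$ with probability $1/8$ and $0$ otherwise. Agents $4$ and $5$ reveal their values.

Agent $2$ is always selected, and agent $3$ is selected whenever her value is $1$. Agents $4$ and $5$ cannot be selected under any scheme. So only agent $1$ might gain by deviating. Suppose her posterior mean is $z\zeta$. For $7/8\le z\le1$, she loses exactly when agents $2$ and $3$ both beat her, which has probability $\frac18\cdot8(1-z)=1-z$. For $z<7/8$, she must beat agents $3$ and $4$, so she wins with probability at most $\frac78\Pr[v_4\le z\zeta]\le z$. Her selection probability is thus at most $z$ for every $z\ge0$. No scheme gives her more than $\E X_1/\zeta=7/8$, which is her current utility.

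This equilibrium has $\SW=(\frac{49}{64}+\frac{15}{16}+\frac18)\zeta=\frac{117}{64}\zeta$, while $\OPT=(\frac78+\frac{15}{16}+\frac18+\frac74)\zeta-O(\zeta^2)=\frac{236}{64}\zeta-O(\zeta^2)$.
\end{proof}

\section{Warm-up: A Bound for Every Number of Selections}\label{sec:warm}

This section develops the tools for the main theorem and proves the following bound.

\begin{theorem}\label{thm:warm}
Let $\Phi(\theta)=1-\int_\theta^1f(q)\dd q$. For all $N\ge k\ge1$,
\[
\PoA(N,k)\le\rho_k:=\max_{0\le\theta\le1}\frac{1+\theta}{\Phi(\theta)} .
\]
In particular, $\rho_1=1+\sqrt2$, $\rho_2<2.16$, and $\rho_3<2.08$.
\end{theorem}

Fix an equilibrium for the rest of the paper.

\subsection{Signals and Ranks}

A distribution $\nu$ with mean $x$ is a mixture of the point mass at $x$ and two-point distributions with mean $x$. The pair $a<x<b$ receives weight $(b-a)\nu(\mathrm da)\nu(\mathrm db)/\int(v-x)^+\dd\nu$. Revealing the component of this mixture changes no posterior mean and no payoff. We may therefore assume that every posterior is supported on $\{a,b\}$, with either $a<x<b$ or $a=x=b$.

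Let $n(y)=\sum_j\Pr[X_j>y]$. Independently for each agent, draw a \emph{rank} $\tau_i$ uniformly from $[n(X_i),n(X_i-)]$. Then $\sum_i\Pr[\tau_i\le t]=t$ for $t\in[0,N]$. Selecting the $k$ smallest ranks implements the principal's rule, including the tie-breaking. Let $S(t)$ count the agents with rank at most $t$, and let $S_{-i}(t)$ omit agent $i$. Define the continuous functions
\begin{align*}
W(t)&=\Pr[S(t)<k], & w_i(t)&=\Pr[S_{-i}(t)<k],\\
m(t)&=\E(k-S(t))^+, & L(t)&=\E(S(t)-k)^+ .
\end{align*}
Thus $m(t)-L(t)=k-t$. The function $G(y)=W(n(y))$ is the distribution function of the $k$-th largest posterior mean.

From now on, a \emph{signal} is a tuple $(i,\tau,x,a,b)$ listing the sender, rank, posterior mean, and support. Let $\mu$ be the sum over the agents of the laws of their signals. All statements about signals hold $\mu$-almost everywhere. For a signal, write $w=w_i(\tau)$ for its selection probability, and write $q=W(\tau)$. Then
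\begin{equation}\label{eq:order}
G(x-)\le q\le G(x),\qquad q\le w,\qquad \int w\dd\mu=k,\qquad \SW=\int xw\dd\mu .
\end{equation}
Counting the selected agents after rank $t$, and the rejected agents before it, gives
\begin{equation}\label{eq:count}
\int_{\tau>t}w\dd\mu=m(t),\qquad\int_{\tau\le t}(1-w)\dd\mu=L(t).
\end{equation}
Lemma~\ref{lem:bern}(a) gives $m(t)\le kf(W(t))$, and so $\int_{q\le z}w\dd\mu\le kf(z)$ for every $z\in[0,1]$. It follows that
\begin{equation}\label{eq:slots}
\int w\,\psi(q)\dd\mu\le k\int_0^1\psi\dd f\qquad\text{for every bounded nonincreasing }\psi .
\end{equation}

\subsection{Splitting a Signal}

The next lemma is our only use of the equilibrium condition.

\begin{lemma}\label{lem:split}
Every signal with $a<x<b$ satisfies
\begin{equation}\label{eq:split}
(x-a)\,w_i(n(y))\le(y-a)\,w\qquad\text{for all }y\in[x,b).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(z)$ be the selection probability of agent $i$ when her posterior mean is $z$. Fix a rational $z$, and consider her signals with $a<x<z<b$ and $(x-a)\omega(z)>(z-a)\omega(x)$. She can split each of these into a signal that reveals $a$ and a signal with mean $z$. The latter has conditional probability $(x-a)/(z-a)$.

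Let $\bar u>0$ be the conditional expectation of $u_i(v_i)$ before the split. The new signal with mean $z$ puts more weight on $b$, so its conditional expectation of $u_i(v_i)$ is at least $\bar u$. Her conditional payoff becomes at least $\frac{x-a}{z-a}\omega(z)\bar u>\omega(x)\bar u$. Her other signals are unaffected, so in equilibrium the signals considered have measure zero.

Letting rational $z$ decrease to $y$ gives $(x-a)w_i(n(y))\le(y-a)\omega(x)$. In particular, $w_i(n(x))\le\omega(x)$. Since $w\le w_i(n(x))$, and $\omega(x)$ is the average of $w$ over the draw of the rank, we get $w=\omega(x)$ almost surely.
\end{proof}

\subsection{Choosing a Threshold}\label{sec:threshold}

Fix a target ratio $\rho\ge2$. Let $y_0$ minimize $y/G(y)$ subject to $G(y)\ge1/\rho$. The minimum is attained because $G$ is nondecreasing and right-continuous. If $y_0=0$, every signal with $x>0$ has $w\ge1/\rho$, and $\OPT\le\int x\dd\mu\le\rho\,\SW$ as desired. Otherwise we rescale all values, which preserves~\eqref{eq:split}, so that the minimum equals $1$. Then
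\begin{equation}\label{eq:scale}
G(y_0)=y_0\in[1/\rho,1],\qquad G(y)\le y\ \text{ whenever }G(y)\ge1/\rho .
\end{equation}
Given a \emph{slope} $\alpha\in(0,1]$, define the threshold
\begin{equation}\label{eq:theta}
\theta=\max_{0\le y\le y_0}\bigl(y-\alpha G(y-)\bigr)=c-\alpha q_0\ge0,
\end{equation}
where $c$ is a maximizer and $q_0=G(c-)$. The maximum exists by upper semicontinuity. The \emph{excess} $\eta$ of a signal is the expectation of $(v-\theta)^+$ under its posterior. We have $\eta\le x$ and
\begin{equation}\label{eq:opt}
\OPT\le k\theta+\int\eta\dd\mu .
\end{equation}

\begin{lemma}\label{lem:excess}
Every signal with $x\le y_0$ has $\eta\le w$. If also $\alpha+\theta\ge1$ and $\eta>\alpha w$, then
\[
w_i(n(y))\le w+(y-x)\,w/\eta\qquad\text{for all }y\ge x .
\]
\end{lemma}

\begin{proof}
If $b\le\theta$, then $\eta=0$. If $a\ge\theta$, then $\eta=x-\theta\le\alpha G(x-)\le\alpha w$. Otherwise $a<\theta<b$ and $\eta=p(b-\theta)$, where $p=(x-a)/(b-a)$. Recall that $w_i(n(y))\ge G(y)$. If $b\le y_0$, letting $y\uparrow b$ in~\eqref{eq:split} gives $pG(b-)\le w$, and again $\eta\le\alpha pG(b-)\le\alpha w$.

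Suppose finally that $b>y_0$. Using $a\ge0$, and then~\eqref{eq:split} at $y_0$, we get
\[
\eta\le pb\le(x-a)\frac{y_0}{y_0-a}\le w .
\]
If $p\ge w$, then $\eta=pb-p\theta\le(1-\theta)w$. Under the additional hypotheses we therefore have $p<w$. Then~\eqref{eq:split} holds for $y\ge b$ as well, since $w(y-a)/(x-a)\ge w/p>1$. The claim follows from $\eta\le x-a$.
\end{proof}

\begin{lemma}\label{lem:point}
Every signal satisfies $\eta-\rho xw\le w\,(1-\rho\max\{q,z\})$ for all $z\le\min\{x,y_0\}$.
\end{lemma}

\begin{proof}
Suppose $\eta>w$. Then $x>y_0$, so $w\ge q\ge y_0\ge\max\{z,1/\rho\}$. Since $x\ge\eta>w$, we get $\eta-\rho xw\le x(1-\rho w)\le w(1-\rho w)$, which suffices.

Suppose $\eta\le w$. Then $\eta-\rho xw\le w(1-\rho x)$, which suffices unless $x<q$. In that case $x<G(x)$, so $q\le G(x)<1/\rho$ by~\eqref{eq:scale}. Now $\eta\le x\le xw/q$ gives $\eta-\rho xw\le wx(1/q-\rho)\le w(1-\rho q)$.
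\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
Take $\alpha=1$, so that $c=q_0+\theta\le1$. By~\eqref{eq:order}, $q>q_0$ implies $x\ge c$. We can thus apply Lemma~\ref{lem:point} with $z=c\,\one[q>q_0]$. Since $f'$ is nondecreasing,
\begin{align*}
\int_0^1\max\{q,\,c\,\one[q>q_0]\}\dd f
&=\int_0^1q\dd f+\int_{q_0}^{q_0+\theta}(q_0+\theta-q)\dd f\\
&\ge\int_0^1q\dd f+\int_0^\theta(\theta-q)\dd f=\Phi(\theta).
\end{align*}
Together with~\eqref{eq:slots} and~\eqref{eq:opt}, this yields
\begin{equation}\label{eq:warm}
\OPT-\rho\,\SW\le k\bigl(1+\theta-\rho\,\Phi(\theta)\bigr).
\end{equation}
The right side is nonpositive for $\rho=\rho_k$, which is at least $2$ because $\Phi(1)=1$. The values for $k\le3$ are computed in Appendix~\ref{app:small}.
\end{proof}

\section{Tight Upper Bound for Four or More Selections}

\begin{theorem}\label{thm:main}
For $k\ge4$, every Nash equilibrium satisfies $\OPT\le2\,\SW$. Consequently, $\PoA(N,k)=\min\{2,N/k\}$ for all $N\ge k\ge4$.
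\end{theorem}

The second statement follows from the first and Theorem~\ref{thm:lb}. To prove the first, we assign a charge to each signal and show that the total charge is covered by a surplus from the high signals. These quantities will be measured by two more Poisson functions:
\[
\ell(\delta)=\delta+\Lambda(\delta),\qquad B(\delta)=\int_0^\delta(\delta-\pi)(1-2\pi)^+\dd Q(\pi).
\]
Both are convex, strictly increasing, and zero at $0$. Moreover $B'(\delta)=Q(\hat\delta)-2\Lambda(\hat\delta)$, where $\hat\delta=\min\{\delta,1/2\}$. The hypothesis $k\ge4$ enters only through the following estimates, proved in Appendix~\ref{app:num}.

\begin{lemma}\label{lem:num}
Let $k\ge4$ and $M=4f_4$.
\begin{enumerate}
\item[(a)] $f\le f_4$, and $1+\theta\le2\Phi(\theta)$ for $\theta\le5/8$.
\item[(b)] $M(q)\le q\min\{1.8,\ \frac{60+64q}{39+8q}\}$ for $q\le3/8$, and $M'(q)\le2.8$ for $q\le3/5$.
\item[(c)] If $\frac7{40}\le\delta_*\le\frac35$ and $\frac{\delta_*}{1+\delta_*}\le\delta\le\delta_*$, then $B(\delta)\ge\frac{\ln(1+\delta_*)}{\delta_*}\,\ell(\delta)$.
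\item[(d)] $\min\{\Lambda(\delta),\,kf(1-\delta)\}\le\frac58B(\frac35)$ for every $\delta$.
\item[(e)] $B(\delta/2)+\frac{3\delta}8\bigl(k-1-2\Lambda(\delta)\bigr)\ge\ell(\delta)$ for $\delta\le1/5$.
\end{enumerate}
\end{lemma}

\subsection{A Second Threshold}

Use the normalization of Section~\ref{sec:threshold} with $\rho=2$. Let $\theta_1=c_1-q_1$ be the threshold~\eqref{eq:theta} for slope $1$, with maximizer $c_1$ and $q_1=G(c_1-)$. If $\theta_1\le5/8$, the theorem follows from~\eqref{eq:warm} and Lemma~\ref{lem:num}(a). So assume $\theta_1>5/8$. Then $c_1>5/8+q_1$ and $q_1<3/8$.

Let $g(y)=\frac5{24}+\frac23y$. From now on $\theta$, $c$, $q_0$, and $\eta$ refer to the slope $\alpha=g(c_1)<1$, and we set $\gamma=g(c)$. Optimality of the two maximizers gives
\[
\alpha(q_0-q_1)\le c-c_1\le q_0-q_1 ,
\]
so $q_0\ge q_1$ and $c\ge c_1$. We also have
\[
\theta\ge\theta_1>\tfrac58,\qquad \tfrac58\le\alpha\le\gamma\le c\le y_0\le1,\qquad q_0=(c-\theta)/\alpha<\tfrac35 .
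\]
By~\eqref{eq:order}, \eqref{eq:theta}, and~\eqref{eq:opt},
\begin{equation}\label{eq:start}
\OPT-2\,\SW\le\int(\eta+cw-2xw)\dd\mu-k\alpha q_0 .
\end{equation}
The last term pays for the signals below $c$, with some room to spare.

\begin{lemma}\label{lem:low}
$\displaystyle\int_{x<c}(\eta+cw-2xw)\dd\mu\le k\alpha q_0-(c-\gamma)\int_{x<c}w\dd\mu$.
\end{lemma}

\begin{proof}
Put $C(y)=1+2y-g(y)=\frac{19}{24}+\frac43y$. Let $\psi(q)$ equal $C(c)-2q$ on $[0,q_1]$, equal $C(c)-2c_1$ on $(q_1,q_0]$, and vanish beyond $q_0$. It is nonnegative and nonincreasing. A signal with $x<c$ has $q\le q_0$, and $q>q_1$ implies $x\ge c_1$. For such a signal, Lemma~\ref{lem:point} gives $\eta+(2c-\gamma)w-2xw\le w\psi(q)$. By~\eqref{eq:slots} and $f\le f_4$, it suffices to prove $\int\psi\dd M\le4\alpha q_0$.

Convexity gives $\int_0^{q_1}2q\dd M\ge q_1M(q_1)$, and so
\[
\int\psi\dd M\le\bigl(C(c_1)-q_1\bigr)M(q_1)+\tfrac43(c-c_1)M(q_1)+\bigl(C(c)-2c_1\bigr)\bigl(M(q_0)-M(q_1)\bigr).
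\]
For the first term, observe that
\[
\frac{4\alpha}{C(c_1)-q_1}=\frac{20+64c_1}{19+32c_1-24q_1}\ge\frac{60+64q_1}{39+8q_1},
\]
because the middle expression increases with $c_1$ when $q_1<3/8$, and $c_1>5/8+q_1$. By Lemma~\ref{lem:num}(b), the first term is at most $4\alpha q_1$. Since $C(c)-2c_1\le\frac78-2q_1$, the same lemma bounds the other two terms by
\[
(q_0-q_1)\bigl(2.4\,q_1+2.8\,(\tfrac78-2q_1)\bigr)\le2.45\,(q_0-q_1)\le4\alpha(q_0-q_1).\qedhere
\]
\end{proof}

\subsection{Charges and Surplus}

Define the \emph{charge} $\Delta$ and the \emph{rate} $r$ of a signal by
\[
\Delta=\begin{cases}(\gamma-c)w&\text{if }x<c,\\ \eta-cw-(x-c)\min\{2w,1\}&\text{if }x\ge c,\end{cases}
\qquad
r=\begin{cases}\gamma&\text{if }x<c,\\ \eta/w&\text{if }c\le x\le y_0,\\ 1&\text{if }x>y_0,\end{cases}
\]
with $0/0=0$. Lemma~\ref{lem:excess} gives $r\le1$. Define the \emph{surplus}
\[
V=\int(x-c)^+(2w-1)^+\dd\mu .
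\]
By~\eqref{eq:start} and Lemma~\ref{lem:low}, $\OPT-2\,\SW\le\int\Delta\dd\mu-V$. It remains to prove
\begin{equation}\label{eq:goal}
\int\Delta\dd\mu\le V .
\end{equation}

\begin{lemma}\label{lem:charge}
Every signal has $\Delta\le\min\{c(1-w),\,(r-c)w\}$. If all signals of rank greater than $t$ have rate at most $\bar r$, then
\begin{equation}\label{eq:cut}
\int\Delta\dd\mu\le\bar rL(t)-(c-\bar r)(k-t).
\end{equation}
\end{lemma}

\begin{proof}
For $x<c$, both bounds on $\Delta$ follow from $\gamma\le c$. Let $x\ge c$. If $x\le y_0$, then $\Delta\le\eta-cw=(r-c)w$. If $w\ge1/2$, then $\Delta=\eta-x+c(1-w)\le c(1-w)$. Two cases remain. If $x>y_0$, then $w\ge y_0\ge c>1/2$, so $\Delta\le c(1-w)\le(1-c)w$. If $w<1/2$, then $x\le y_0$, so $\Delta\le(1-c)w\le c(1-w)$.

Now use the first bound up to rank $t$ and the second after it. By~\eqref{eq:count}, the total is at most $cL(t)+(\bar r-c)m(t)$, and $m(t)=L(t)+k-t$.
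\end{proof}

Call a signal a \emph{pivot} if $r>\gamma$. Only pivots can have a positive charge. For a pivot sent by agent $i$, put $R=S_{-i}$ if $x\le y_0$ and $R=S$ otherwise, and let $P(t)=\Pr[R(t)\ge k]$. In both cases $P(\tau)\ge1-w$. For either choice of $R$ we have $S\le R+1$, so Lemma~\ref{lem:bern}(a) gives
\begin{equation}\label{eq:overflow}
L(t)\le\ell\bigl(\Pr[R(t)\ge k]\bigr).
\end{equation}
The next lemma shows that every pivot forces some surplus.

\begin{lemma}\label{lem:surplus}
We have $V\ge B(1-c)$. Moreover, for every pivot and every $t\le\tau$:
\begin{enumerate}
\item[(a)] $V\ge rB(P(t))$;
\item[(b)] if $P(t)\le1/5$ and $t\le k$, then $V\ge r\bigl(L(t)-\frac3{40}(k-t)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta=P(t)$. We first check that
\begin{equation}\label{eq:decay}
P(n(c+z))\ge\delta-z/r\qquad\text{for all }z\ge0 .
\end{equation}
Suppose $c\le x\le y_0$. If $c+z<x$, then $n(c+z)\ge\tau$ and the claim is immediate. Otherwise it follows from Lemma~\ref{lem:excess}, which applies because $r>\alpha$ and $\alpha+\theta\ge1$. Suppose instead that $x>y_0$. Then $r=1$ and $\delta\le1-q\le1-c$. Since $c>1/2$, \eqref{eq:scale} gives $G(c+z)\le c+z$, which implies~\eqref{eq:decay}. The same inequality gives~\eqref{eq:decay} with $R=S$, $r=1$, and $\delta=1-c$. The proof of (a) below will therefore also show $V\ge B(1-c)$.

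Let $D(s)=\int_{\tau\le s}(2w-1)^+\dd\mu$, where the integral runs over all signals. This function is nondecreasing, and $D(s)\ge s-2L(s)=\E\varphi(S(s))$ by~\eqref{eq:count}. For $\pi\le\delta$, let $s_\pi$ be the first rank at which $P$ equals $\pi$. By~\eqref{eq:decay},
\begin{equation}\label{eq:layer}
V=\int_0^\infty D(n(c+z))\dd z\ge r\int_0^\delta D(s_\pi)\dd\pi .
\end{equation}
Since $S\ge R$, some $s\le s_\pi$ has $\Pr[S(s)\ge k]=\min\{\pi,1/2\}$. Lemma~\ref{lem:bern}(a) then gives $D(s_\pi)\ge D(s)\ge B'(\pi)$. This proves (a).

For (b), we may assume $\delta>0$, since otherwise $L(t)=0$. For $\pi\le\delta$ we have a second estimate:
\[
D(s_\pi)\ge\E\varphi(S(s_\pi))\ge\E\varphi(R(s_\pi))\ge\frac\pi\delta\,\E\varphi(R(t))\ge\frac\pi\delta\bigl(t-1-2\Lambda(\delta)\bigr).
\]
The second inequality holds because adding agent $i$ to $R=S_{-i}$ changes the expectation by $\Pr[\tau_i\le s_\pi](1-2\pi)\ge0$. The third is Lemma~\ref{lem:bern}(b). The fourth uses $\E R(t)\ge t-1$ and Lemma~\ref{lem:bern}(a). In~\eqref{eq:layer}, use the first estimate for $\pi\le\delta/2$ and the second for $\pi>\delta/2$. With Lemma~\ref{lem:num}(e), we obtain
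\[
\frac Vr\ge B(\delta/2)+\frac{3\delta}8\bigl(t-1-2\Lambda(\delta)\bigr)\ge\ell(\delta)-\frac{3\delta}8(k-t).
\]
Now apply~\eqref{eq:overflow} and $\delta\le1/5$.
\end{proof}

We prove~\eqref{eq:goal} in three cases, according to the size of $V$.

\subsection{Case 1: The Surplus Is Large}

Suppose $V\ge cB(3/5)$. Taking $t=k$ and $\bar r=1$ in~\eqref{eq:cut} bounds the total charge by $L(k)$. Since $L(k)=m(k)$, Lemmas~\ref{lem:bern}(a) and~\ref{lem:num}(d) give $L(k)\le\frac58B(3/5)\le V$.

\subsection{Case 2: The Surplus Is Intermediate}

Suppose $V=cB(\delta_*)$ with $7/40\le\delta_*<3/5$. Set
\[
\beta=\frac{\ln(1+\delta_*)}{\delta_*},\qquad K=\frac{B(\delta_*)}\beta,\qquad \delta_0=\frac{\delta_*}{1+\delta_*},\qquad h(z)=\min\Bigl\{1,\ \frac{(K/z-1)^+}{\delta_*}\Bigr\},
\]
with $h(0)=1$. We claim that every signal satisfies
\begin{equation}\label{eq:window}
\Delta\le c\,(1-w)\,h(L(\tau)).
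\end{equation}
Assume $\Delta>0$ and write $\delta=1-w$. Lemma~\ref{lem:charge} gives $\delta>0$ and $r>c$, so the signal is a pivot. Lemma~\ref{lem:surplus}(a) gives $r\le cB(\delta_*)/B(\delta)$, and in particular $\delta<\delta_*$.

If $\delta\ge\delta_0$, then $w\le\delta/\delta_*$, and $r\le cK/\ell(\delta)$ by Lemma~\ref{lem:num}(c). The two bounds in Lemma~\ref{lem:charge} yield $\Delta\le c\delta\,h(\ell(\delta))$. If $\delta<\delta_0$, then Lemma~\ref{lem:num}(c) and the convexity of $B$ give
\[
\ell(\delta)\le\ell(\delta_0)\le B(\delta_0)/\beta\le K/(1+\delta_*).
\]
So $h(\ell(\delta))=1$, and again $\Delta\le c\delta\,h(\ell(\delta))$. Finally, $L(\tau)\le\ell(\delta)$ by~\eqref{eq:overflow} with $R=S_{-i}$, and $h$ is nonincreasing. This proves~\eqref{eq:window}.

Integrating~\eqref{eq:window} and using~\eqref{eq:count}, we conclude that
\[
\int\Delta\dd\mu\le c\int_0^Nh(L(t))\dd L(t)\le c\int_0^\infty h(z)\dd z=cK\,\frac{\ln(1+\delta_*)}{\delta_*}=V .
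\]

\subsection{Case 3: The Surplus Is Small}

Suppose $V<cB(7/40)$. Since $V\ge B(1-c)$, we have $c>33/40$. The definition of $\gamma$ then gives
\[
\tfrac78c\le\gamma\le\tfrac78,\qquad c-\gamma=\tfrac13\bigl(c-\tfrac58\bigr)\ge\tfrac1{15}\ge\tfrac3{40}\gamma .
\]
By Lemma~\ref{lem:surplus}(a) and convexity, every pivot has $B(P(\tau))\le V/\gamma\le\frac87B(\frac7{40})\le B(\frac15)$. So Lemma~\ref{lem:surplus}(b) applies to every pivot and every $t\le\min\{\tau,k\}$. Let $t^*$ be the essential supremum of the ranks of the pivots, with $t^*=0$ if the pivots have measure zero.

Suppose $t^*\le k$. Taking pivots whose ranks tend to $t^*$ gives
\[
V\ge\gamma\bigl(L(t^*)-\tfrac3{40}(k-t^*)\bigr).
\]
This is trivially true when the right side is negative, and in particular when $t^*=0$. All signals after $t^*$ have rate at most $\gamma$, so~\eqref{eq:cut} gives $\int\Delta\dd\mu\le\gamma L(t^*)-(c-\gamma)(k-t^*)\le V$.

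Suppose $t^*>k$. Let $\bar r>\gamma$ be the essential supremum of the rates after rank $k$. Applying Lemma~\ref{lem:surplus}(b) with $t=k$ to the pivots there gives $V\ge\bar rL(k)$. By~\eqref{eq:cut}, this is at least the total charge.

We have proved~\eqref{eq:goal} in all cases, and Theorem~\ref{thm:main} follows. \qed

\section{Open Questions}

We conjecture that $\OPT\le2\,\SW$ also holds for $k=3$. Our argument does not reach this case, since several estimates in Lemma~\ref{lem:num} fail there. The exact value for $k=2$ is also open. The construction in Theorem~\ref{thm:two} uses one agent whose utility depends on her value, and we do not know whether constant utilities can give a ratio above $2$ when $k=2$. Finally, it would be interesting to know which matroid constraints share the bound of $2$.

\appendix
\section{Poisson Estimates}

\subsection{Proof of Lemma~\ref{lem:num}}\label{app:num}

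\paragraph{Reduction to $k=4$.}
Van Zwet~\cite{vZ} showed that gamma distributions are ordered by shape in the convex transform order: $Q_j\circ Q_k^{-1}$ is convex for $j\le k$. Thus $\chi=Q_k'/Q_4'$ is nonincreasing for $k\ge4$. Since $(1-\pi)Q_k'(\pi)=kf_k'(1-\pi)\to1$ as $\pi\to1$, we also have $\chi\ge1$. Consequently, if a function $\sigma$ is nonnegative before some $\pi_0\in(0,1)$ and nonpositive after it, then
\begin{equation}\label{eq:transfer}
\int\sigma\dd Q_4\ge0\quad\Longrightarrow\quad\int\sigma\dd Q_k\ge\chi(\pi_0)\int\sigma\dd Q_4\ge\int\sigma\dd Q_4 .
\end{equation}

\paragraph{Values for $k=4$.}
In terms of $\lambda=Q_4(\delta)$, we have
\begin{gather*}
1-\delta=e^{-\lambda}\bigl(1+\lambda+\tfrac{\lambda^2}2+\tfrac{\lambda^3}6\bigr),\qquad
M(1-\delta)=e^{-\lambda}\bigl(4+3\lambda+\lambda^2+\tfrac{\lambda^3}6\bigr)=\Lambda(\delta)+4-\lambda,\\
I(\lambda):=\int_{1-\delta}^1M(q)\dd q=\frac16\int_0^\lambda\bigl(4s^3+3s^4+s^5+\tfrac{s^6}6\bigr)e^{-2s}\dd s .
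\end{gather*}
Also $\int_0^\delta Q(\pi)\dd\pi=\lambda\delta-\Lambda(\delta)$, and $B(\delta)=(8-\lambda)\delta+\Lambda(\delta)-2I(\lambda)$ for $\delta\le1/2$. The following values are accurate to within $10^{-5}$.
\begin{center}
\begin{tabular}{c|cccc}
$\lambda$&$\delta$&$\Lambda(\delta)$&$I(\lambda)$&$B(\delta)$\\ \hline
1.74&0.09926&0.04381&&\\
2&0.14288&0.07514&0.36526&0.20188\\
2.3&0.20065&0.12650&&\\
3.1&0.37516&0.35575&0.74387&\\
3.5&0.46337&0.52357&0.84420&0.92032\\
4&0.56653&0.78147&&\\
4.2&0.60460&0.89861&&\\
5&0.73497&1.43684&&\\
6.5&0.88815&2.66766&&
\end{tabular}
\end{center}
We write $\delta[\lambda]$ for the exact value of $\delta$ in row $\lambda$.

\paragraph{Part (a).}
Apply~\eqref{eq:transfer} to $\sigma(\pi)=(1-\pi)\bigl(f_4(q)-\one[\pi>1-q]\bigr)$. Its integral against $Q_k$ is $k(f_4(q)-f_k(q))$, so $f_k\le f_4$. The second claim now follows if the average of $M$ over $[\theta,1]$ is at most $2$. This average increases with $\theta$, and $\int_{5/8}^1M(q)\dd q\le I(3.1)<3/4$.

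\paragraph{Part (b).}
Both $M(q)/q$ and $(60+64q)/(39+8q)$ are increasing. The rows $\lambda=6.5,\,5,\,4.2$ show that the former is below $1.50$, $1.65$, $1.77$ at $q=0.11,\,0.26,\,0.375$, respectively. The latter is above $1.53$, $1.68$, $1.86$ at $q=0,\,0.11,\,0.26$. This proves the first claim. For $q\le3/5$ we have $\lambda>3.1$, so $M'(q)=1+3/\lambda+6/\lambda^2+6/\lambda^3<2.8$.

\paragraph{Part (c).}
Let $k=4$. On $[\delta[2],\delta[3.5]]$, the derivative of $B-0.922\,\ell$ with respect to $\delta$ is $\lambda-2\Lambda-0.922(1+\Lambda')$. This is concave in $\lambda$, since $\Lambda$ and $\Lambda'$ are convex in $\lambda$. It is positive at $\lambda=2$, where $\Lambda'<0.8$. So $B-0.922\,\ell$ attains its minimum at an endpoint, and the table shows that it is positive at both.

For $\delta\ge\delta[3.5]$, convexity gives
\begin{equation}\label{eq:tangent}
B(\delta)\ge0.9203+2.452\,(\delta-\delta[3.5]).
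\end{equation}
The right side exceeds $0.84\,\ell(\delta)$ at $\delta[3.5]$ and at $\delta[4.2]$, and hence between them because $\ell$ is convex. The function $\beta=\ln(1+\delta_*)/\delta_*$ is decreasing. It is below $0.922$ at $7/40$ and below $0.84$ at $0.46$. As $\delta_*/(1+\delta_*)\ge7/47>\delta[2]$, part (c) holds for $k=4$.

For general $k$, the claim reads $\int\sigma\dd Q_k\ge\beta\delta$, with $\sigma(\pi)=\bigl((\delta-\pi)(1-2\pi)^+-\beta\pi\bigr)\one[\pi<\delta]$. It follows from~\eqref{eq:transfer}.

\paragraph{Part (d).}
By monotonicity, it suffices to bound $\Lambda(\delta[4])$ and $kf(1-\delta[4])$. For $k=4$, both are less than $0.782$, while~\eqref{eq:tangent} gives $\frac58B(\frac35)>0.784$. For general $k$, apply~\eqref{eq:transfer} to $\frac58(\frac35-\pi)^+(1-2\pi)^+$ minus, in turn, $\pi\one[\pi<\delta[4]]$ and $(1-\pi)\one[\pi>\delta[4]]$.

\paragraph{Part (e).}
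Let $0<\delta\le1/5$, $\lambda=Q_k(\delta)$, and $\delta_1=\delta[2.3]>1/5$. For $z\in[0,1]$,
\[
\frac{Q_k(z\delta)}{Q_k(\delta)}\ge\frac{Q_4(z\delta)}{Q_4(\delta)}\ge\frac{Q_4(z\delta_1)}{Q_4(\delta_1)} .
\]
The first inequality holds because $Q_k/Q_4$, a running average of $\chi$, is nonincreasing. For the second, the middle expression is the quantile function of the density proportional to $s^3e^{-sQ_4(\delta)}$ on $[0,1]$. This distribution decreases stochastically as $\delta$ grows.

Integrate over $z\in[0,1]$ and over $z\in[0,1/2]$. Since $\delta[1.74]<\delta_1/2$, the rows $2.3$ and $1.74$ give
\[
\Lambda(\delta)\le0.275\,\lambda\delta,\qquad\int_0^{\delta/2}Q_k(\pi)\dd\pi\ge0.279\,\lambda\delta .
\]
Convexity of $\Lambda$ gives $B(\delta/2)=\int_0^{\delta/2}(Q_k-2\Lambda)\dd\pi\ge0.279\,\lambda\delta-\delta\Lambda(\delta)/4$. The left side of (e) therefore exceeds the right side by at least
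\[
0.279\,\lambda\delta-(1+\delta)\Lambda(\delta)+\frac{3k-11}8\,\delta\ge\Bigl(\frac{3k-11}8-0.051\,\lambda\Bigr)\delta .
\]
This is positive for $k=4$, where $\lambda<2.3$. It is also positive for $k\ge5$, since Markov's inequality for the gamma distribution gives $\lambda\le5k/4$. \qed

\subsection{The Constants in Theorem~\ref{thm:warm}}\label{app:small}

For $k=1$, we have $f(q)=q$ and $\Phi(\theta)=(1+\theta^2)/2$. The maximum defining $\rho_1$ is attained at $\theta=\sqrt2-1$.

For $k=2,3$, we bound the convex function $\Phi$ below by a tangent. If $\lambda=Q(1-\theta)$, then $\Phi'(\theta)=F_k(\lambda)$ and
\[
\Phi(\theta)=1-\int_0^\lambda F_k(s)\,\frac{s^{k-1}e^{-s}}{(k-1)!}\dd s,
\]
where $F_2(s)=e^{-s}(1+s/2)$ and $F_3(s)=e^{-s}(1+2s/3+s^2/6)$. For $k=2$, the tangent at $\lambda=1.25$ gives $\Phi(\theta)\ge0.4646+0.4655\,\theta$, so $\rho_2<2.16$. For $k=3$, the tangent at $\lambda=1.7$ gives $\Phi(\theta)\ge0.4845+0.4777\,\theta\ge0.481(1+\theta)$ on $[0,1]$, so $\rho_3<2.08$.

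\end{document}
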